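\documentclass[10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\FF}{\mathbb F}
\title{The Bondage Number Can Be Almost Twice the Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bondage number $b(G)$ is the least number of edges that must be removed
from $G$ to raise its domination number. It never exceeds $2\Delta(G)-1$.
The largest previously known value of $b(G)/\Delta(G)$ is $5/3$, attained by
two recently found cubic graphs, one of which is the truncated octahedral
graph. For large degrees the best known ratio was $3/2$. We construct, for
every $\varepsilon>0$, connected regular graphs of arbitrarily large degree
with $b(G)>(2-\varepsilon)\Delta(G)$. More precisely, the largest bondage
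number of a graph with maximum degree at most $d$ is $(2-o(1))d$. Thus
Teschner's conjectured bound $b(G)\leq\frac32\Delta(G)$ fails by a linear
amount, and no constant below $2$ can replace $3/2$. The graphs are not
planar. The proof uses no computation.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A set $D$ of vertices \emph{dominates} a
vertex $z$ if it contains $z$ or a neighbor of $z$. The domination number
$\gamma(G)$ is the size of a smallest set that dominates every vertex.
Following Fink et al.~\cite{Fink1990}, the \emph{bondage number} $b(G)$ is the
least size of a set $F\subseteq E(G)$ with $\gamma(G-F)>\gamma(G)$. Every graph
with an edge satisfies $b(G)\leq2\Delta(G)-1$~\cite{Bauer1983,Fink1990}.

How far $b(G)$ can exceed $\Delta(G)$ has been studied since the parameter was
named. The bound $b(G)\leq\Delta(G)+1$ proposed in~\cite{Fink1990} fails for
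the Cartesian products $K_n\square K_n$ with $n\geq3$, which have
$b=\frac32\Delta$~\cite{Teschner1993,Hartnell1994}. Dunbar, Haynes, Teschner,
and Volkmann conjectured that it holds for planar graphs~\cite{Dunbar1998},
and Teschner conjectured that these products are extremal in
general~\cite{Teschner1995}.

\medskip
\noindent\textbf{Teschner's conjecture.}
Every graph $G$ with an edge satisfies $b(G)\leq\frac32\Delta(G)$.
\medskip

The inequality is true when $\gamma(G)\leq3$~\cite{Teschner1995} and for many
graphs on surfaces~\cite{Gagarin2013}; further background is
in~\cite{Xu2013}. Both conjectures were refuted in 2026.
Srivastava~\cite{Srivastava2026} showed that the truncated octahedral graph,
which is planar and cubic, has bondage number five. Yavari~\cite{Yavari2026}
found a cubic bipartite graph of order $18$ with the same bondage number. Each
result is a computer-assisted statement about one graph, and each exceeds
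Teschner's bound by $1/2$. They leave open whether that bound is correct for
large degrees, or correct up to an additive constant.

Srivastava's value $b=\Delta+2$ is already the largest possible for a planar
graph, by the theorem of Kang and Yuan~\cite{Kang2000}. A larger excess must
therefore come from nonplanar graphs. Theorem~\ref{thm:main} raises the ratio
$b/\Delta$ from $5/3$ to $2-\varepsilon$, which is best possible.

\section{Construction strategy}\label{sec:strategy}

Two requirements shape the construction. The first comes from the inequality
of Hartnell and Rall~\cite{Hartnell1994}: for each edge $uv$,
\begin{equation}\label{eq:HR}
b(G)\leq d(u)+d(v)-1-|N(u)\cap N(v)|.
\end{equation}
Adjacent vertices must therefore share only a small fraction of their
neighbors. The second comes from deleting all edges at one vertex $u$. Some
set of $\gamma(G)-1$ vertices must dominate everything except $u$, and there
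must be enough such sets to survive almost $\Delta(G)$ further deletions.

The graph $K_n\square K_n$ meets the second requirement. A set of $n-1$
vertices misses a row, and it can reach all but one vertex of that row through
the columns, but never all of them. We keep this pigeonhole mechanism, which
is due to~\cite{Teschner1993,Hartnell1994}. The product fails the first
requirement because a row is half of a neighborhood. We repair this by adding
a third kind of edge that supplies almost all of the degree.

Our graph is partitioned into cliques of order $q$, and the cliques are
grouped into \emph{cells}. Each vertex has a \emph{position}. The edges are
summarized below, where $R$ is a large constant.
\begin{center}
\begin{tabular}{lll}
\toprule
type & joins & contribution to the degree\\
\midrule
clique & two vertices of one clique & $q-1$\\
strong & different cliques of one cell, with small density & $Rq$\\
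weak & vertices with equal positions in different cells & less than $q$\\
\bottomrule
\end{tabular}
\end{center}
Suppose that one vertex is taken from every clique but one. The strong edges
look random, yet they always leave undominated vertices at \emph{exactly} $m$
positions of the omitted clique. The number of cells is chosen so that the weak
edges can reach exactly $m-1$ positions.

The exact count uses the standard fact that a random polynomial of bounded
degree takes independent values at boundedly many points~\cite{Joffe1974}. The
lower bound on $b(G)$ comes from averaging over dominating sets, an approach
used for random graphs by Mitsche, P\'erez-Gim\'enez, and
Pra{\l}at~\cite{Mitsche2015}.

\section{The graphs and their domination number}

Write $[t]=\{1,\dots,t\}$. Fix a prime $k\geq5$. Then fix a prime $K$ so large
that $R=(K-1)/k$ satisfies
\begin{equation}\label{eq:R}
R\geq3k\qquad\text{and}\qquad 8k(R+2)e^{-R/k}<k^{-2}.
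\end{equation}
Put $p=(1-1/k)^{K-1}$. Let $\rho$ be the least positive integer with
$(1-p)^\rho\leq k^{-2}$, and put $\theta=1-(1-p)^\rho$. Thus
\begin{equation}\label{eq:theta}
1-k^{-2}\leq\theta<1\qquad\text{and}\qquad(1-p)^{\rho-1}>k^{-2}.
\end{equation}
These quantities are constants from now on.

Let $M$ be a power of $k$ divisible by $k^{\rho^2}$, and let $W$ be an integer
with
\begin{equation}\label{eq:W}
\sqrt M\leq W\leq M/K\qquad\text{and}\qquad W\equiv1\pmod K.
\end{equation}
We always assume that $M$ is sufficiently large. Asymptotic notation refers to
$M\to\infty$ and is uniform in all other choices. Let $\FF$ be the field with
$M$ elements, and let $\mathcal P$ be the set of polynomials over $\FF$ of
degree at most $K-2$, including zero. Define
\[
Y=[W]\times\mathcal P,\qquad q=\rho|Y|,\qquad m=\theta|Y|=\theta WM^{K-1}.
\]
The number $m$ is an integer, because $\theta k^{(K-1)\rho}$ is an integer and
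$k^{(K-1)\rho}$ divides $M^{K-1}$. Moreover,
\[
k^{(K-1)\rho}\,m=WM^{K-1}\Bigl(k^{(K-1)\rho}-\bigl(k^{K-1}-(k-1)^{K-1}\bigr)^\rho\Bigr).
\]
Since $K>k$ is prime, Fermat's little theorem gives $m\equiv1\pmod K$.

We first construct one cell. Its vertex set is $[K]\times Y\times[\rho]$, and
the \emph{position} of $(a,y,c)$ is $y$. For $a\in[K]$, let $Q_a$ be the set of
the $q$ vertices with first coordinate $a$. The $\rho$ vertices of $Q_a$ with a
given position form a \emph{column}.

\begin{lemma}\label{lem:cell}
There is a graph $H$ on $[K]\times Y\times[\rho]$ in which each $Q_a$ is a
clique and the following hold.
\begin{enumerate}
\item[\textup{(i)}] Every vertex outside $Q_a$ has exactly $q/k$ neighbors in
$Q_a$.
\item[\textup{(ii)}] If $X$ consists of one vertex from each $Q_j$ with
$j\neq a$, then exactly $m$ columns of $Q_a$ contain a vertex not dominated by
$X$.
\item[\textup{(iii)}] Let $S$ be a set of at most $K+\rho$ vertices, and let
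$A\subseteq[K]$ consist of one or two indices $a$ with $Q_a\cap S=\varnothing$.
For a uniformly random $y\in Y$, consider the events
\[
\text{``$z$ is adjacent to $(a,y,c)$''}\qquad(z\in S,\ a\in A,\ c\in[\rho]).
\]
Each pattern of occurrence of these events has, up to an error $o(1)$, the
probability that it would have for independent events of probability $1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $\beta=(a,w)\in[K]\times[W]$ a \emph{block} of $Q_a$, and write the
vertex $(a,(w,f),c)$ as $(\beta,f,c)$. Since $KW\leq M$, we can assign distinct
elements $\xi_\beta\in\FF$ to the blocks. Call a map from $\FF$ to the set of
$\rho\times\rho$ matrices with entries in $[k]$ \emph{balanced} if every matrix
has $M/k^{\rho^2}$ preimages. For each ordered pair $(\beta,\beta')$ of blocks
of different cliques, choose a balanced map $h_{\beta\beta'}$ uniformly and
independently at random. Join vertices $(\beta,f,c)$ and $(\beta',f',c')$ of
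different cliques when
\begin{equation}\label{eq:adj}
h_{\beta\beta'}\bigl(f(\xi_{\beta'})\bigr)_{c,c'}
=h_{\beta'\beta}\bigl(f'(\xi_{\beta})\bigr)_{c',c}.
\end{equation}
This relation is symmetric.

Properties (i) and (ii) hold for every choice of the maps. Fix a block $\beta$
of $Q_a$ and vertices $x_j=(\beta_j,f_j,c_j)\in Q_j$ for $j\neq a$, and choose
$f\in\mathcal P$ uniformly. By interpolation, the $K-1$ values
$f(\xi_{\beta_j})$ are independent and uniform in $\FF$. Hence all entries of
the matrices $h_{\beta\beta_j}(f(\xi_{\beta_j}))$ are independent and uniform
in $[k]$. The right side of~\eqref{eq:adj} does not depend on $f$. Therefore
the $\rho(K-1)$ events ``$(\beta,f,c)$ is adjacent to $x_j$'' are independent
and have probability $1/k$. This gives (i). It also shows that the column
$\{(\beta,f,c):c\in[\rho]\}$ contains a vertex adjacent to no $x_j$ with
probability exactly $1-(1-p)^\rho=\theta$. Summing over the blocks of $Q_a$
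gives (ii).

For (iii), fix $S$, $A$, and a pattern, and let $\pi$ be the probability of
the pattern for independent events. For $w\in[W]$, let $Z_w$ be the proportion
of $f\in\mathcal P$ for which $y=(w,f)$ produces the pattern. The variable
$Z_w$ depends only on the maps between the blocks of vertices of $S$ and the
blocks $(a,w)$ with $a\in A$. Different values of $w$ involve disjoint sets of
maps, so $Z_1,\dots,Z_W$ are independent.

Call $w$ exceptional if two distinct polynomials occurring in $S$ agree at
$\xi_{(a,w)}$ for some $a\in A$. Two distinct members of $\mathcal P$ agree at
no more than $K-2$ points, so only $O(1)$ values of $w$ are exceptional. Fix a
nonexceptional $w$ and a polynomial $f'$, and condition on all maps
$h_{\beta'\beta}$ with $\beta'=(a,w)$ and $a\in A$. A vertex
$(\beta,g,c)\in S$ is then adjacent to $(\beta',f',c')$ precisely when the
entry $h_{\beta\beta'}(g(\xi_{\beta'}))_{c,c'}$ has a prescribed value. Since
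$w$ is not exceptional, two different events refer to different maps, to
different arguments of one map, or to different entries of one matrix. The
values of a random balanced map at $O(1)$ distinct arguments are draws without
replacement from an urn of $M$ balls. Their joint distribution is thus within
$O(1/M)$, in total variation, of that of independent uniform matrices. It
follows that $\mathbb E Z_w=\pi+O(1/M)$.

Consequently the average $\overline Z$ of the $Z_w$ has expectation
$\pi+o(1)$. Hoeffding's inequality~\cite{Hoeffding1963} states that the
average of $W$ independent variables with values in $[0,1]$ differs from its
expectation by at least $t$ with probability at most $2\exp(-2Wt^2)$. For
$t=W^{-1/4}$ this is at most $2\exp(-2M^{1/4})$. The graph has at most
$\rho M^K$ vertices, so there are only $M^{O(1)}$ choices of $S$, $A$, and the
pattern. Hence some choice of the maps gives $\overline Z=\pi+o(1)$ for all of
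them at once.
\end{proof}

Now take $1+(m-1)/K$ disjoint copies of $H$, called \emph{cells}. Join two
vertices in different cells whenever they have the same position, and call the
resulting graph $G$. From now on, a \emph{clique} means a copy of some $Q_a$.
Edges between different cliques of one cell are \emph{strong}, and edges
between cells are \emph{weak}. There are exactly $m-1$ cliques outside any
given cell, and
\[
N=m-1+K
\]
cliques in all. By Lemma~\ref{lem:cell}(i), every vertex is incident with $Rq$
strong edges. Thus $G$ is connected and regular of degree
\begin{equation}\label{eq:degree}
\Delta=(q-1)+Rq+(m-1)\rho=(R+1+\theta)q-\rho-1\leq(R+2)q.
\end{equation}
Since $(m-1)\rho=\theta q-\rho$, it follows from~\eqref{eq:theta} that
\begin{equation}\label{eq:weak}
q/2\leq(1-2k^{-2})q\leq(m-1)\rho\leq q.
\end{equation}

\begin{lemma}\label{lem:gamma}
$\gamma(G)=N$.
\end{lemma}

\begin{proof}
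Choosing one vertex from each clique gives a dominating set of size $N$.
Suppose that $D$ is a dominating set with $|D|\leq N-1$. Some cell meets $D$ in
a set $X$ with $|X|\leq K-1$. Let $U\subseteq Y$ be the set of positions of
the vertices of $D\setminus X$. Then
\[
|U|\leq N-1-|X|=m+K-2-|X|.
\]
Call a clique of this cell \emph{empty} if it is disjoint from $X$. A vertex of
an empty clique that has no neighbor in $X$ must be dominated through a weak
edge, so its position belongs to $U$.

If exactly one clique is empty, then $X$ consists of one vertex from each of
the other $K-1$ cliques. Hence $|U|\leq m-1$, whereas
Lemma~\ref{lem:cell}(ii) gives $|U|\geq m$.

Otherwise there are two empty cliques. Apply Lemma~\ref{lem:cell}(iii) to
them, with $S=X$. The proportion of positions at which $X$ dominates all
$2\rho$ vertices of the two corresponding columns is
\[
\bigl(1-(1-1/k)^{|X|}\bigr)^{2\rho}+o(1)\leq(1-\theta)^2+o(1).
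\]
Every other position lies in $U$. Since $\theta(1-\theta)$ is a positive
constant,
\[
|U|\geq\bigl(\theta+\theta(1-\theta)-o(1)\bigr)|Y|>m+K.
\]
Both cases are contradictory.
\end{proof}

\section{The bondage number}

For $F\subseteq E(G)$, let $d_F(z)$ be the number of edges of $F$ incident with
$z$. The next lemma shows that even $k\Delta$ deletions cannot raise the
domination number unless they nearly isolate two different vertices.

\begin{lemma}\label{lem:robust}
Let $u\in V(G)$ and $F\subseteq E(G)$. Suppose that $|F|\leq k\Delta$ and that
$d_F(z)\leq(1-4/k)\Delta$ for every $z\neq u$. Then $\gamma(G-F)=N$.
\end{lemma}

\begin{proof}
We find a set $D$ of $N-1$ vertices that dominates every vertex other than $u$
in $G-F$. Then $D\cup\{u\}$ dominates $G-F$, and the result follows from
Lemma~\ref{lem:gamma}, since deleting edges cannot lower the domination number.
Let $Q$ be the clique containing $u$, and call the cell containing $u$ the
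\emph{home cell}. We choose $D$ at random in two steps.

\smallskip
\emph{Step 1.} In each clique of the home cell other than $Q$, choose
independently a uniformly random vertex among the $(1-1/k)q$ vertices not
adjacent to $u$. Let $X$ be the set of chosen vertices, and let $L$ be the set
of vertices of $Q$ that have no neighbor in $X$ in the graph $G$. Then
$u\in L$. By Lemma~\ref{lem:cell}(ii), the vertices of $L$ occupy exactly $m$
positions. Let $Y'$ consist of the $m-1$ of these that differ from the position
of $u$.

\smallskip
\emph{Step 2.} Choose a uniformly random bijection from the $m-1$ cliques
outside the home cell to $Y'$. In each of these cliques, choose independently
a uniformly random vertex with the assigned position.

\smallskip
Let $D$ be the set of all $N-1$ chosen vertices, and let $\mathcal E$ be the
event that $u$ is the only vertex of $L$ in its column. If $\mathcal E$ occurs,
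then $D$ dominates every vertex other than $u$ in $G$. Indeed, $D$ meets every
clique except $Q$, the set $X$ dominates $Q\setminus L$, and the vertices
chosen in Step~2 dominate $L\setminus\{u\}$ through weak edges.

To estimate $\Pr(\mathcal E)$, apply Lemma~\ref{lem:cell}(iii) with $S$ equal
to the column of $u$. Up to an error $o(1)$, a uniformly random vertex of
another clique of the home cell is adjacent to the members of $S$ independently
with probability $1/k$. After conditioning on nonadjacency to $u$, the same
holds for the members of $S\setminus\{u\}$. The $K-1$ choices in Step~1 are
independent, so~\eqref{eq:theta} gives
\begin{equation}\label{eq:E}
\Pr(\mathcal E)=(1-p)^{\rho-1}+o(1)\geq k^{-2}.
\end{equation}

Call an ordered pair $(x,z)$ with $xz\in F$ and $z\neq u$ \emph{bad} if
$x\in D$ and $z$ has no neighbor in $D$ in the graph $G-F$. We claim that each
such pair satisfies
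\begin{equation}\label{eq:bad}
\Pr\bigl((x,z)\text{ is bad}\bigr)\leq\frac4q\,e^{-R/k}.
\end{equation}
Fix the pair. Let $I$ be the set of vertices outside the clique of $x$ that
are joined to $z$ by a strong edge not in $F$. If the pair is bad, then
$x\in D$ and $D\cap I=\varnothing$. By~\eqref{eq:degree} and the hypothesis on
$d_F(z)$,
\begin{equation}\label{eq:I}
|I|\geq Rq-(1-4/k)(R+2)q-q/k\geq(4R/k-2)q-q/k.
\end{equation}
There are two cases.

\smallskip
\emph{Case 1: $z$ lies in the home cell.} Let $I'$ consist of the vertices of
$I$ that lie outside $Q$ and are not adjacent to $u$. At most $q/k$ vertices of
$I$ lie in $Q$. By Lemma~\ref{lem:cell}(iii) with $S=\{u,z\}$, a clique of the
home cell containing neither $u$ nor $z$ contains at most $2q/k^2$ of their
common neighbors. Hence~\eqref{eq:I} and~\eqref{eq:R} give
\[
|I'|\geq|I|-q/k-(K-1)\cdot2q/k^2\geq(2R/k-3)q\geq Rq/k.
\]
If a clique contains $t$ vertices of $I'$, then Step~1 chooses one of them with
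probability at least $t/q$. By independence,
\[
\Pr(D\cap I'=\varnothing)\leq e^{-|I'|/q}\leq e^{-R/k}.
\]
If $x$ lies in the home cell, then the event $x\in D$ has probability at most
$2/q$. It is independent of the event $D\cap I'=\varnothing$, because $I'$
avoids the clique of $x$. If $x$ lies in another cell, then, given any outcome
of Step~1, the event $x\in D$ has probability at most $1/((m-1)\rho)\leq2/q$.
In both situations~\eqref{eq:bad} follows.

\smallskip
\emph{Case 2: $z$ lies outside the home cell.} Condition on the outcome of
Step~1, and let $I'$ consist of the vertices of $I$ with position in $Y'$.
By~\eqref{eq:weak}, each clique has at most $2q/k^2$ vertices with position
outside $Y'$. Thus again
\[
|I'|\geq|I|-(K-1)\cdot2q/k^2\geq Rq/k.
\]
Consider the cliques of the cell of $z$, together with the clique of $x$ if
$x$ is outside the home cell. Let $j\leq K+1$ be their number. Step~2 produces
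any specified choice of vertices in these cliques with probability at most
\[
\frac{1}{(m-1)(m-2)\cdots(m-j)\,\rho^{\,j}}\leq\frac{2}{((m-1)\rho)^j}.
\]
At the cost of a factor $2$, we may therefore suppose that these $j$ vertices
are chosen independently, each uniformly among the $(m-1)\rho\leq q$ vertices
of its clique with position in $Y'$. In this independent model, $I'$ is missed
with probability at most $e^{-|I'|/q}\leq e^{-R/k}$. If $x$ is outside the home
cell, it is chosen with probability at most $2/q$, independently of that event.
If $x$ is in the home cell, then the event $x\in D$ is decided in Step~1 and
has probability at most $2/q$. Averaging over Step~1 gives~\eqref{eq:bad} in
both situations.

\smallskip
There are at most $2|F|\leq2k(R+2)q$ ordered pairs to consider.
By~\eqref{eq:bad} and~\eqref{eq:R}, the probability that some pair is bad is at
most
\[
8k(R+2)e^{-R/k}<k^{-2}.
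\]
By~\eqref{eq:E}, there is an outcome in which $\mathcal E$ occurs and no pair
is bad. For this outcome, every vertex $z\notin D\cup\{u\}$ has a neighbor
$x\in D$ in $G$. Either $xz\notin F$, or the pair $(x,z)$ is not bad. In both
cases $z$ has a neighbor in $D$ in $G-F$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every sufficiently large integer $d$, there is a
connected regular graph $G$ with
\[
(1-\varepsilon)d\leq\Delta(G)\leq d\qquad\text{and}\qquad
b(G)>(2-\varepsilon)\Delta(G).
\]
Consequently, the largest bondage number of a graph with maximum degree at most
$d$ is $(2-o(1))d$ as $d\to\infty$. In particular, no inequality
$b(G)\leq c\,\Delta(G)+c'$ with $c<2$ holds for all graphs.
\end{theorem}

\begin{proof}
Choose a prime $k\geq5$ with $8/k<\varepsilon$, and let $G$ be one of the
graphs constructed above. Let $F\subseteq E(G)$ satisfy
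$|F|\leq(2-8/k)\Delta-1$, and let $u$ be a vertex maximizing $d_F(u)$. At most
one edge is incident with both $u$ and a given vertex $z\neq u$, so
\[
2d_F(z)\leq d_F(u)+d_F(z)\leq|F|+1\leq(2-8/k)\Delta.
\]
Lemmas~\ref{lem:gamma} and~\ref{lem:robust} now give $\gamma(G-F)=\gamma(G)$.
Therefore
\[
b(G)>(2-8/k)\Delta-1>(2-\varepsilon)\Delta
\]
when $M$ is large.

It remains to choose $M$ and $W$ so that $\Delta$ is close to $d$. Put
$C=(R+1+\theta)\rho$. By~\eqref{eq:degree}, $\Delta=CWM^{K-1}-\rho-1$. Let $M$
be the least power of $k$ with $CM^K/K\geq d$, and put $t=d/(CM^{K-1})$. Then
$M\to\infty$ as $d\to\infty$, and the minimality of $M$ gives
\[
\frac{M}{Kk^K}<t\leq\frac MK.
\]
Choose $W\equiv1\pmod K$ with $t-K<W\leq t$. For large $d$,
condition~\eqref{eq:W} holds and $W=(1-o(1))t$. Hence
$(1-o(1))d\leq\Delta\leq d$.

The remaining assertions follow from this and from the bound
$b(G)\leq2\Delta(G)-1$, which is a consequence of~\eqref{eq:HR}.
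\end{proof}

\section{Scope}

Theorem~\ref{thm:main} determines the leading term of the extremal bondage
number, but not its exact value. The bound $2\Delta-1$ is attained for
$\Delta=2$ by $C_4$, and for $\Delta=3$ by the graphs
of~\cite{Srivastava2026,Yavari2026}. We do not know whether it is attained for
any $\Delta\geq4$. By~\eqref{eq:HR}, a connected graph attaining it must be
regular and triangle-free. Our graphs contain cliques of order $q$, so they
have $b(G)\leq2\Delta+1-q$ and cannot attain it. We have not tried to optimize
the constants, and the degrees required by the proof are very large.

The construction gives no new planar examples. It does not decide whether the
conjecture of Dunbar et al.\ has infinitely many connected counterexamples, or
whether it has one with $\Delta\in\{4,5,6\}$. These are the only other degrees
allowed by~\eqref{eq:HR} and the bound $b(G)\leq\min\{8,\Delta(G)+2\}$ for
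planar graphs~\cite{Kang2000}.

\end{document}
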